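\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Symmetric orbifolds as quotients of a one-parameter $\W$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $U$ be a holomorphic vertex operator algebra whose central charge $c$ is a positive multiple of $24$. We continue the symmetric orbifolds $\Sym^N(U)$, twisted sectors included, to all complex values of $N$. The result is a family of vertex operator algebras $\W_t(U)$ of central charge $ct$ whose structure constants are polynomials in $t$. Each member is shown to be freely generated by the quasi-primary single-cycle states, and all of its ideals are determined. It is simple unless $t$ is a nonnegative integer $N$. In that case there is exactly one nontrivial ideal, and the quotient is $\Sym^N(U)$. Thus every symmetric orbifold of $U$ is obtained from the family by imposing one null vector, of weight $2N+2$.
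\end{abstract}

\section{Introduction}
\label{intro}

For a vertex operator algebra (VOA) $V$ over $\C$, with vacuum $\vac$ and conformal vector $\omega$, we write $v(k)$ for the coefficient of $z^{-k-1}$ in $Y(v,z)$ and put $L(k)=\omega(k+1)$. The subspace of weight $w$ is $V_w$. We call $V$ \emph{strongly regular} if it is simple, rational, $C_2$-cofinite and of CFT-type, and satisfies $L(1)V_1=0$. A \emph{holomorphic} VOA is a strongly regular VOA with only one irreducible module.

Throughout the paper $U$ is a holomorphic VOA of central charge $c=24\kappa$, where $\kappa$ is a positive integer. Examples are the moonshine module and the VOAs of even unimodular lattices of rank $24\kappa$. The symmetric group $S_N$ permutes the factors of $U^{\otimes N}$, which we call \emph{sheets}. The following facts are explained in Sections \ref{Section-Orbifolds} and \ref{Section-Product}.
\begin{enumerate}
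\item The fixed-point subalgebra $(U^{\otimes N})^{S_N}$ is strongly regular (\cite{McRae-rational,Riesen}).
\item The irreducible $U^{\otimes m}$-module twisted by an $m$-cycle has underlying space $U$, and $U_\ell$ has weight $\kappa m+(\ell-\kappa)/m$ in it (\cite{BDM}). For $m\geq 2$ let $H^m$ be its subspace of integral weight. Put $H^1=\bigoplus_{w>0}U_w$.
\item $(U^{\otimes N})^{S_N}$ has a holomorphic extension, the \emph{symmetric orbifold}, of the form
\begin{equation}\label{DMVV}
\Sym^N(U)=\bigoplus_{r_1+2r_2+\cdots=N} S^{r_1}(U)\otimes\bigotimes_{m\geq 2}S^{r_m}(H^m)
\end{equation}
(\cite{DMVV,EG}). The summands are the sectors belonging to the conjugacy classes of $S_N$. We set $\Sym^0(U)=\C$.
\end{enumerate}

Introduce the polynomial algebra
\[
X=S(H),\qquad H=\bigoplus_{m\geq 1}H^m .
\]
It is graded by weight. It is also graded by \emph{length}, $X=\bigoplus_{r\geq 0}X^r$, where $H^m$ has length $m$. The weights in $H^m$ are integers greater than $m-1$. Hence $X^r$ has weights at least $r$, and each weight space of $X$ is finite-dimensional. The operators $L(-1),L(0),L(1)$ preserve every $H^m$, and we extend them to derivations of $X$.

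Since $U=\C\vac\oplus H^1$, erasing the vacuum factors in (\ref{DMVV}) identifies $\Sym^N(U)$ with $X^{\leq N}$ as a graded vector space. The vectors corresponding to $H^m$ are the \emph{single-cycle states} of length $m$. On the untwisted part $S(H^1)$ we normalize the identification to be the \emph{symmetrization}
\begin{equation}\label{symm}
u^1\cdots u^\ell\ \longmapsto\ \sum_{i_1,\dots,i_\ell\ \text{distinct}} u^1_{i_1}(-1)\cdots u^\ell_{i_\ell}(-1)\vac ,
\end{equation}
where $u_i$ is the copy of $u$ on the $i^{th}$ sheet.

So the weight spaces of $\Sym^N(U)$ stabilize as $N$ grows, although the products do not. The principal $\W$-algebras of type $A$ behave in the same way, and they are all quotients of one freely generated algebra in which the rank is a complex parameter \cite{GG-triality,Linshaw}. The purpose of this paper is to solve the corresponding problem for symmetric orbifolds. Our first result supplies the continuation in $N$.

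\begin{theorem}\label{TheoremA}
There are bilinear products $x(k)_t\,y$ $(k\in\Z)$ on $X$, depending polynomially on $t$, with the following properties.
\begin{enumerate}
\item For every $t\in\C$ they make $X$ into a VOA $\W_t(U)$ of CFT-type and central charge $ct$. The vacuum is $1$, the conformal vector is $\omega\in H^1$, and $L(-1),L(0),L(1)$ act as above.
\item For every integer $N\geq 0$ there is a surjective homomorphism of VOAs
\[
\pi_N\colon \W_N(U)\to\Sym^N(U)
\]
with kernel $X^{>N}$. It is given by (\ref{symm}) on $S(H^1)$, and for $m\leq N$ it maps $H^m$ onto the single-cycle states of length $m$.
\item If $x\in X^r$ and $y\in X^{r'}$, the component of $x(k)_t\,y$ in $X^s$ vanishes unless $|r-r'|\leq s\leq r+r'$, and its degree in $t$ is at most $(r+r'-s)/2$.
\end{enumerate}
\end{theorem}

By part 3, rescaling $X^r$ by $t^{-r/2}$ turns each structure constant into a polynomial in $t^{-1/2}$. In this basis, then, the large $N$ expansion of every operator product coefficient terminates.

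To describe the structure of $\W_t(U)$, let $Q=\{a\in H\mid L(1)a=0\}$. Choose a basis of $Q$ that is homogeneous for weight and length, and totally order the pairs $(a,k)$ with $a$ in this basis and $k\geq 1$. An \emph{ordered monomial} is a vector
\begin{equation}\label{monomial}
a^1(-k_1)_t\cdots a^\ell(-k_\ell)_t\,1,\qquad (a^1,k_1)\geq\cdots\geq(a^\ell,k_\ell).
\end{equation}
Its length is the sum of the lengths of the $a^i$.

\begin{theorem}\label{TheoremB}
Let $t\in\C$.
\begin{enumerate}
\item $\W_t(U)$ is freely generated by $Q$; that is, the ordered monomials form a basis.
\item If $t$ is not a nonnegative integer, then $\W_t(U)$ is simple.
\item If $t=N$ is a nonnegative integer, then $X^{>N}$ is the only ideal other than $0$ and $\W_N(U)$.
\end{enumerate}
\end{theorem}

In particular any nonzero vector of $X^{>N}$ generates the kernel of $\pi_N$. One such vector is the power $\omega^{N+1}$, formed in the polynomial algebra $X$. This gives a presentation of the orbifold.

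\begin{corollary}\label{Cor}
$\Sym^N(U)$ is the quotient of $\W_N(U)$ by the ideal generated by the vector $\omega^{N+1}$ of weight $2N+2$. The images of the ordered monomials of length at most $N$ form a basis of $\Sym^N(U)$.
\end{corollary}

The relation $\omega^{N+1}=0$ says only that there are not $N+1$ distinct sheets. It involves no twist field, yet it implies every relation among the twist fields beyond their operator products. This is a precise form of the exclusion principle of Maldacena and Strominger \cite{MS} for these models.

For example, let $U$ be the moonshine module, with character $J(q)=q^{-1}+\sum_{n\geq1}c(n)q^n$. Divide the product formula for $J(p)-J(q)$ (see \cite{Borcherds}) by $p^{-1}-q^{-1}$ and set $p=q$. One finds that, for every $t$,
\[
\sum_{w\geq0}\dim \W_t(U)_w\,q^w=\prod_{m,n\geq1}(1-q^{m+n})^{-c(mn)}=\frac{-1}{q^2J'(q)}=1+196884q^2+\cdots .
\]
This series has radius of convergence $e^{-2\pi}$. The exponential growth familiar from symmetric orbifolds at $N=\infty$ \cite{Keller} therefore occurs in simple VOAs of finite central charge.

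The dependence of symmetric orbifolds on $N$ has been studied from several directions. Lunin and Mathur \cite{LM}, and Pakman, Rastelli and Razamat \cite{PRR}, found the combinatorial factors through which $N$ enters individual correlators of twist fields; see also \cite{BKM}. Gaberdiel and Gopakumar \cite{GG-square} described single-particle generators for the untwisted chiral algebra at large $N$. The closest rigorous work known to us is that of Gem\"unden and Keller \cite{GK1,GK2}. They construct limits as $N\to\infty$ of fixed-point subalgebras of $U^{\otimes N}$, and obtain a limit of holomorphic orbifolds in an example where it agrees with the fixed-point limit. Those limits are vertex algebras without a conformal vector. We know of no earlier construction of a VOA that contains the twisted sectors at non-integral $N$.

Our method of counting by supports goes back to the work of Farahat and Higman \cite{FH} and Ivanov and Kerov \cite{IK} on the centre of $\C[S_N]$. Similar stability holds for the cohomology rings of Hilbert schemes \cite{LQW}. The special role of the nonnegative integers is the one they play in Deligne's category $\mathrm{Rep}(S_t)$ \cite{Deligne}, whose use in quantum field theory is discussed in \cite{BR}. To handle the twisted sectors we rely on Evans and Gannon \cite{EG}, and on the recent preprint of Riesen \cite{Riesen}, which provides $C_2$-cofiniteness of fixed points for nonsolvable groups. Our construction involves choices, and we do not prove that the family is unique.

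Section \ref{Section-Orbifolds} recalls the necessary orbifold theory and places the orbifolds by all subgroups of $S_N$ inside one algebra. In Section \ref{Section-Product} we derive a formula for the products of $\Sym^n(U)$ that is uniform for $n\leq N$. Theorem \ref{TheoremA} is proved in Section \ref{Section-A}, and Theorem \ref{TheoremB} and Corollary \ref{Cor} in Section \ref{Section-B}.

\section{Holomorphic orbifolds\label{Section-Orbifolds}}

\subsection{The algebra of twisted sectors}

Let $V$ be a holomorphic VOA and $G$ a finite group of automorphisms. For $g\in G$ there is a unique irreducible $g$-twisted $V$-module \cite{DLM}. We assume that its weights are positive when $g\neq1$.

Let $\mathcal Z_G$ be the category of finite-dimensional $G$-graded $G$-modules $M=\bigoplus_d M_d$ with $yM_d=M_{ydy^{-1}}$. For $u\in M_d$, the braiding is $\beta(u\otimes v)=dv\otimes u$ and the twist is $u\mapsto du$. Let $F$ be the algebra of functions on $G$, with basis $\{\delta_y\}$. We place it in degree $1\in G$ and let $G$ act by left translation. For a normalized $2$-cocycle $\psi$ on $G$, let $R_\psi$ be the twisted group algebra, with $e_ge_h=\psi(g,h)e_{gh}$. It is an object of $\mathcal Z_G$ under conjugation.

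The next theorem collects the results that we quote. Recall that a morphism from a tensor product of modules is the same thing as an intertwining operator.

\begin{theorem}\label{Quoted}
\begin{enumerate}
\item $V^G$ is strongly regular \cite{McRae-rational,Riesen}, and its modules form a modular tensor category $\mathcal C$ \cite{Huang}.
\item The action of $G$ determines a class $\alpha\in H^3(G,\C^\times)$, compatible with restriction to subgroups. If $\alpha$ is trivial, there is a ribbon equivalence $\mathcal C\to\mathcal Z_G$ that takes the algebra $V$ to $F$ and the action of $G$ on $V$ to right translation \cite{DNR,Kirillov,McRae-twisted}.
\item Extensions $A$ of $V^G$ of CFT-type correspond to commutative algebras in $\mathcal C$ that have trivial twist and contain the unit once. The holomorphic extensions correspond to the \emph{Lagrangian} algebras, namely those that are simple and of dimension $|G|$ \cite{HKL}. Local modules for the algebra $A$ are modules for the VOA $A$, and morphisms from their tensor products over $A$ are intertwining operators of $A$-modules \cite{CKM}.
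\item A module for the algebra $V$ in $\mathcal C$, with action $m$, is a $g$-twisted $V$-module if $m\beta^2=m(g^{-1}\otimes1)$ \cite{McRae-twisted}.
\item Every Lagrangian algebra in $\mathcal Z_G$ is induced from a twisted group algebra of a subgroup $K$. Its degrees are the conjugates of the elements of $K$, and for $K=G$ it is some $R_\psi$ \cite{Davydov}.
\item If $V=U^{\otimes N}$ and $G\leq S_N$ is solvable, then $\alpha$ is trivial \cite[Theorem 4(a)]{EG}.
\end{enumerate}
\end{theorem}

Part 4 fixes our convention for the words ``$g$-twisted.'' The opposite convention replaces $g$ by $g^{-1}$, which makes no difference below.

\begin{proposition}\label{Crossed}
Suppose $\alpha$ is trivial, and fix $\psi$. There are a $V^G$-module $T=\bigoplus_{g\in G}T_g$, an action of $G$ on $T$, and an intertwining operator $\Y\colon T\otimes T\to T\{z\}$ such that the following hold.
\begin{enumerate}
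\item $T_1=V$, and $\Y$ makes $T_g$ the irreducible $g$-twisted $V$-module.
\item The action of $G$ extends that on $V$. For $\sigma\in G$ we have $\sigma T_g=T_{\sigma g\sigma^{-1}}$ and $\sigma\Y(a,z)b=\Y(\sigma a,z)\sigma b$. On $T_g$ the element $g$ acts as $e^{-2\pi iL(0)}$.
\item If $g,h$ lie in a subgroup $K$, then $\Y$ restricts to a nonzero intertwining operator of $V^K$-modules $T_g\otimes T_h\to T_{gh}\{z\}$.
\item For every subgroup $K$, the space
\[
\Orb(K)=\Big(\bigoplus_{g\in K}T_g\Big)^K\cong\bigoplus_{[g]\subseteq K}T_g^{C_K(g)}
\]
is a holomorphic VOA under $\Y$, and all the summands on the right are nonzero. The algebra $\Orb(G)$ corresponds to $R_\psi$. Its summands are inequivalent irreducible $V^G$-modules.
\end{enumerate}
\end{proposition}

\paragraph{Proof}
We work in $\mathcal Z_G$. Let $T$ be the algebra of functions $G\to R_\psi$ under pointwise multiplication $m$. It becomes an algebra in $\mathcal Z_G$ if $G$ acts by left translation and $\delta_y\otimes e_g$ has degree $ygy^{-1}$. Let $\Y$ be the intertwining operator corresponding to $m$, and put $T_g=F\otimes e_g$. The action in the statement is
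\[
\sigma(\delta_y\otimes r)=\delta_{y\sigma^{-1}}\otimes e_\sigma re_\sigma^{-1}.
\]
These maps are automorphisms of the algebra $T$ in $\mathcal Z_G$. The twist sends $\delta_y\otimes e_g$ to $\delta_{yg}\otimes e_g$, as does $g^{-1}$. This proves 2.

Next we claim that
\begin{equation}\label{twcomm}
m\beta(a\otimes b)=a\cdot(g^{-1}b)\qquad(a\in T_g,\ b\in T).
\end{equation}
Indeed, for $a=\delta_y\otimes e_g$ and $b=\delta_{y'}\otimes e_h$, both sides vanish unless $y=y'g$, and then both equal $\delta_y\otimes e_he_g$. It follows that $m\beta^2=m(g^{-1}\otimes1)$ on $T_1\otimes T_g$. As $T_g$ is a simple $F$-module in $\mathcal Z_G$, we obtain 1.

By (\ref{twcomm}), $m\beta=m$ on $V^K\otimes T_g$ and on $T_g\otimes V^K$ when $g\in K$. So $T_g$ is a local $V^K$-module, and $m$ induces a nonzero morphism to $T_{gh}$ from the tensor product of $T_g$ and $T_h$ over $V^K$. This gives 3.

Finally, $\Orb(K)$ is commutative by (\ref{twcomm}) and has trivial twist by 2. It is a product of copies of the twisted group algebra of $K$, indexed by $G/K$ and permuted transitively by left translation. A twisted group algebra has no proper nonzero graded ideal. Thus $\Orb(K)$ is simple, contains the unit once, and has dimension $|G|$. Each conjugacy class of $K$ makes a nonzero contribution. For $K=G$, evaluation at $1$ identifies it with $R_\psi$, in which each class spans a simple object. This proves 4. $\hfill\Box$

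\subsection{Permutations and supports}

From now on $V=U^{\otimes N}$, $G=S_N$ and $\Omega=\{1,\dots,N\}$. By \cite{BDM}, the irreducible $g$-twisted module is the tensor product of the modules belonging to the cycles of $g$. Its weights are therefore positive if $g\neq1$. The class $\alpha$ vanishes on every Sylow subgroup by Theorem \ref{Quoted}, so it is trivial and Proposition \ref{Crossed} applies.

If $g$ fixes each point of $J\subseteq\Omega$, then
\[
T_g=T_{g,J}\otimes U^{\otimes J},
\]
where $T_{g,J}$ consists of the vectors killed by all $u(k)$ with $u\in U^{\otimes J}$ and $k\geq0$. Take for $J$ the whole fixed set of $g$ and split each factor as $\C\vac\oplus H^1$. For $g\in S_A$, where $A\subseteq\Omega$, let $T_g[A]$ be the summand with $H^1$ at the fixed points in $A$ and $\C\vac$ outside $A$. Put $T[A]=\bigoplus_{g\in S_A}T_g[A]$. We say that vectors in $T[A]$ have \emph{support} $A$. Then $T=\bigoplus_AT[A]$ and $\sigma T[A]=T[\sigma A]$.

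\begin{lemma}\label{Support}
\begin{enumerate}
\item Suppose $g$ and $h$ fix each point of $J$. For $a\in T_{g,J}$, $b\in T_{h,J}$ and $u,v\in U^{\otimes J}$,
\[
\Y(a\otimes u,z)(b\otimes v)=\Y(a,z)b\otimes Y(u,z)v .
\]
\item If $a\in T[A]$ and $b\in T[B]$, the component of $\Y(a,z)b$ in $T[C]$ vanishes unless $A\triangle B\subseteq C\subseteq A\cup B$. Here $\triangle$ is the symmetric difference.
\end{enumerate}
\end{lemma}

\paragraph{Proof}
By Proposition \ref{Crossed}(3), $\Y$ satisfies the Jacobi identity with the elements of $U^{\otimes J}$. The commutator formula shows that $\Y(a,z)$ commutes with their modes. The iterate formula then gives $\Y(u(-1)a,z)=Y(u,z)\Y(a,z)$, and 1 follows.

For 2, let $a\in T_g[A]$ and $b\in T_h[B]$. A sheet outside $A\cup B$ remains in the vacuum state by 1. A sheet in $A\triangle B$ is moved by at most one of $g$ and $h$. If it is moved by one of them, it is moved by $gh$. Otherwise 1 applies, and both $Y(u,z)\vac$ and $Y(\vac,z)u$ have coefficients in $H^1$ when $u\in H^1$. $\hfill\Box$\\

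Call $\psi$ \emph{standard} if, whenever $g$ fixes each point of $J$, the group $S_J$ acts on $T_{g,J}\otimes U^{\otimes J}$ by permuting the factors of $U^{\otimes J}$. In that case $S_{\Omega\setminus A}$ acts trivially on $T[A]$.

\begin{lemma}\label{Standard}
Exactly one class in $H^2(S_N,\C^\times)$ is standard.
\end{lemma}

\paragraph{Proof}
Let $\tau$ be a transposition of two sheets fixed by $g$. Both $\tau$ and the flip of these two tensor factors conjugate $\Y(v,z)$ to $\Y(\tau v,z)$ on $T_g$, for $v\in V$. By Schur's lemma they differ by a sign $\varepsilon(g,\tau)$, which is unchanged by simultaneous conjugation of $g$ and $\tau$.

The flips commute with $\Y$ by Lemma \ref{Support}(1), and $\Y$ is nonzero on $T_g\otimes T_h$. Hence $g\mapsto\varepsilon(g,\tau)$ is a character of $S_{N-2}$. For $N\leq3$ it is trivial, and so is $H^2(S_N,\C^\times)$. For $N\geq4$ it is $1$ or $\sgn$, and $H^2(S_N,\C^\times)$ has order $2$. In the twisted group algebra of the nontrivial class, disjoint transpositions anticommute. Changing the class therefore multiplies $\varepsilon(g,\tau)$ by $\sgn(g)$. $\hfill\Box$\\

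We take $\psi$ to be standard and define $\Sym^N(U)=\Orb(S_N)$. For $m\geq2$, its summand belonging to the $m$-cycles is $H^m\otimes S^{N-m}(U)$. The full decomposition (\ref{DMVV}) will follow from Lemma \ref{Transport}.

For $N\geq 2$, this is the only holomorphic extension of $(U^{\otimes N})^{S_N}$ that contains both $H^2\otimes S^{N-2}(U)$ and a nonzero submodule of every irreducible twisted module. To see this, apply Theorem \ref{Quoted}(5). The subgroup $K$ meets every conjugacy class, so $K=S_N$. When there are two classes $\psi$, the transpositions span inequivalent simple objects in the two algebras $R_\psi$, so the class is determined as well.

\begin{lemma}\label{Restrict}
Let $n\leq N$ and $I=\{1,\dots,n\}$. Under $\Y$, the space
\[
V^{(n)}=\Big(\bigoplus_{A\subseteq I}T[A]\Big)^{S_n}
\]
is a VOA isomorphic to $\Sym^n(U)$. The isomorphism can be chosen to be the identity on $(U^{\otimes n})^{S_n}$ and a nonzero scalar on each $H^m\otimes S^{n-m}(U)$, $2\leq m\leq n$.
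\end{lemma}

\paragraph{Proof}
This is clear for $n\leq1$. In general put $J=\Omega\setminus I$. By Lemma \ref{Support}(1), $\Orb(S_n)=V^{(n)}\otimes U^{\otimes J}$. Hence $V^{(n)}$ is a holomorphic extension of $(U^{\otimes n})^{S_n}$. For $g\in S_n$, the space $T_{g,J}$ is the irreducible $g$-twisted $U^{\otimes n}$-module, and a nonzero submodule of it occurs in $V^{(n)}$ by Proposition \ref{Crossed}(4). For an $m$-cycle this submodule is $H^m\otimes S^{n-m}(U)$, because $\psi$ is standard. The characterization above now gives an isomorphism of extensions. The last assertion follows from Schur's lemma. $\hfill\Box$

\section{Product formula\label{Section-Product}}

We keep $N$ and $T$ fixed. By a \emph{cycle} we mean a nonempty subset $E\subseteq\Omega$ together with a transitive permutation $\gamma$ of $E$; cycles of length one are allowed. Put $H_\gamma=T_\gamma[E]^\gamma$. By Proposition \ref{Crossed}(2) we may identify $H^m$ with $H_{\gamma_m}$, where $\gamma_m=(1\,2\cdots m)$.

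For $a\in H^m$ and a cycle $\gamma$ of length $m$, choose $\sigma\in S_N$ carrying $\gamma_m$ to $\gamma$, and put $a_\gamma=\sigma a$. The stabilizer $\langle\gamma_m\rangle\times S_{N-m}$ acts trivially on $H_{\gamma_m}$, so $a_\gamma$ does not depend on $\sigma$.

We use two standard properties of a simple VOA (\cite[Section 4.5]{LL}). If $a$ and $b$ are nonzero then $Y(a,z)b\neq0$. If $b\neq0$ then the vectors $a(k)b$ span the VOA.

\begin{lemma}\label{Disjoint}
Let $\gamma_1,\dots,\gamma_\ell$ be disjoint cycles with union $A$ and product $g$, and let $Z$ be the group they generate. The spaces $H_{\gamma_i}$ lie in mutually commuting subalgebras of $\Orb(Z)$, and
\[
a^1\otimes\cdots\otimes a^\ell\mapsto a^1(-1)\cdots a^\ell(-1)\vac
\]
is an isomorphism from $\bigotimes_iH_{\gamma_i}$ onto $T_g[A]^Z$.
\end{lemma}

\paragraph{Proof}
For each orbit $E$ of $g$ on $\Omega$, the conformal vector of $U^{\otimes E}$ lies in $\Orb(Z)$. Let $D_E$ be its translation operator. These operators are derivations with sum $L(-1)$. Let $C_E$ be the subalgebra of $\Orb(Z)$ killed by all $D_{E'}$ with $E'\neq E$. If $a\in C_E$ and $D_Eb=0$, then $\frac{d}{dz}Y(a,z)b=D_EY(a,z)b$, and so
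\[
Y(a,z)b=e^{zD_E}a(-1)b .
\]
Thus the $C_E$ commute with each other, and multiplication $\bigotimes_EC_E\to\Orb(Z)$ is a homomorphism. Since $\Orb(Z)$ is simple, the same formula shows that no nonzero pure tensor is sent to $0$.

Put $M_E=H_\gamma$ if $g$ acts on $E$ as a cycle $\gamma$ of length at least $2$, and $M_E=U^{\otimes E}$ if $|E|=1$. As $\psi$ is standard, $M_E\subseteq C_E$. We obtain a nonzero homomorphism
\[
\bigotimes_EM_E\to T_g^Z
\]
of modules for $V^Z=\bigotimes_E(U^{\otimes E})^Z$. The simple VOA $\Orb(Z)$ is graded by the abelian group $Z$, so its component $T_g^Z$ is an irreducible $V^Z$-module. The same argument for a single cycle shows that each $M_E$ is irreducible over $(U^{\otimes E})^Z$. The homomorphism is therefore an isomorphism. Restricting it to support $A$ proves the lemma. $\hfill\Box$\\

Let $x=a^1\cdots a^\ell\in X^r$ with $a^i\in H^{m_i}$, and let $|A|=r$. Define
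\begin{equation}\label{xA}
x_A=\sum a^1_{\gamma_1}(-1)\cdots a^\ell_{\gamma_\ell}(-1)\vac ,
\end{equation}
summed over the ordered tuples of disjoint cycles $\gamma_i$, of lengths $m_i$, with union $A$. By Lemma \ref{Disjoint} the sum does not depend on the order of the $a^i$, so the definition extends linearly to $X^r$.

\begin{lemma}\label{Transport}
The map $x\mapsto x_A$ is an isomorphism $X^r\to T[A]^{S_A}$ that commutes with $L(-1),L(0),L(1)$, and $\sigma x_A=x_{\sigma A}$. If $x\in X^r$, $y\in X^{r'}$ and $|C|=r+r'$, then
\begin{equation}\label{top}
\sum_{A\sqcup B=C,\ |A|=r}\Y(x_A,z)y_B=\big((e^{zL(-1)}x)\,y\big)_C .
\end{equation}
\end{lemma}

\paragraph{Proof}
The component in $T_g[A]$ of an $S_A$-invariant vector is fixed by the cycles of $g$. By Lemma \ref{Disjoint}, $T[A]^{S_A}$ is thus the space of invariants in
\[
\bigoplus_{g\in S_A}\ \bigotimes_{\gamma}H^{|\gamma|},
\]
where $\gamma$ runs over the cycles of $g$ on $A$ and $|\gamma|$ is the length. Here $S_A$ simply permutes the summands and the factors. The invariants are the sum, over cycle types, of the products of symmetric powers of the $H^m$, and (\ref{xA}) maps $X^r$ isomorphically onto them.

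Each term of (\ref{xA}), and each term on the left of (\ref{top}), is computed in a tensor product of commuting subalgebras of some $\Orb(Z)$. There the operators $L(i)$ act factor by factor. Moreover $Y(a,z)b=(e^{zL(-1)}a)(-1)b$ when $a$ and $b$ involve different factors. The remaining assertions follow. $\hfill\Box$

\begin{proposition}\label{Formula}
There are bilinear maps $\mu^{s,j}_k\colon X^r\times X^{r'}\to X^s$, for $k\in\Z$, $s,j\geq0$ and $r+r'\leq N$, and linear maps $\pi_n\colon X\to\Sym^n(U)$, for $0\leq n\leq N$, with the following properties.
\begin{enumerate}
\item $\mu^{s,j}_k$ sends vectors of weights $w$ and $w'$ to weight $w+w'-k-1$. It vanishes unless
\begin{equation}\label{range}
s+j\geq\max(r,r')\qquad\text{and}\qquad s+2j\leq r+r' .
\end{equation}
\item $\sum_k\mu^{r+r',0}_k(x,y)z^{-k-1}=(e^{zL(-1)}x)\,y$.
\item $\pi_n$ vanishes on $X^{>n}$, is bijective on $X^{\leq n}$, and commutes with $L(-1),L(0),L(1)$. It is given by (\ref{symm}) on $S(H^1)$ and maps $H^m$ to single-cycle states of length $m$.
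\item For $x\in X^r$ and $y\in X^{r'}$,
\begin{equation}\label{product}
\pi_n(x)(k)\,\pi_n(y)=\sum_{s,j}\binom{n-s}{j}\pi_n\big(\mu^{s,j}_k(x,y)\big).
\end{equation}
\end{enumerate}
\end{proposition}

\paragraph{Proof}
Let $I=\{1,\dots,n\}$, and identify $V^{(n)}$ with $\Sym^n(U)$ by Lemma \ref{Restrict}. For $x\in X^r$ put
\[
\pi_n(x)=\sum_{A\subseteq I,\ |A|=r}x_A .
\]
Property 3 follows from Lemmas \ref{Restrict} and \ref{Transport}.

For $C\subseteq D\subseteq\Omega$, let $P_{C,D}$ be the component in $T[C]$ of the coefficient of $z^{-k-1}$ in
\[
\sum_{A\cup B=D,\ |A|=r,\ |B|=r'}\Y(x_A,z)y_B .
\]
Then $\sigma P_{C,D}=P_{\sigma C,\sigma D}$. In particular $P_{C,D}$ is fixed by $S_C$, so it equals $v_C$ for a unique $v\in X^{|C|}$. The group $S_N$ is transitive on pairs $C\subseteq D$ of given sizes, and $\sigma v_C=v_{\sigma C}$. Hence $v$ depends on $C$ and $D$ only through $s=|C|$ and $j=|D\setminus C|$. We call it $\mu^{s,j}_k(x,y)$, and set $\mu^{s,j}_k=0$ if $s+j>N$.

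The first inequality in (\ref{range}) holds because $A,B\subseteq D$. By Lemma \ref{Support}(2), a nonzero term has
\[
s\geq|A\triangle B|=2(s+j)-r-r',
\]
which is the second. Property 2 is (\ref{top}).

Finally, Lemma \ref{Support}(2) shows that the left side of (\ref{product}) is $\sum_{C\subseteq D\subseteq I}P_{C,D}$. A subset $C\subseteq I$ of size $s$ lies in $\binom{n-s}{j}$ subsets $D\subseteq I$ of size $s+j$. Since $\pi_n$ kills the terms with $s>n$, this proves (\ref{product}). $\hfill\Box$

\section{Theorem \ref{TheoremA} proof\label{Section-A}}

The maps in Proposition \ref{Formula} depend on choices made for a fixed $N$. Our first step is to remove the bound $N$. We use the following well-known form of the Nullstellensatz.

\begin{lemma}\label{Null}
A system of polynomial equations over $\C$ in countably many unknowns has a solution if each of its finite subsystems has one.
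\end{lemma}

\paragraph{Proof}
The equations generate a proper ideal, which lies in a maximal ideal. The residue field has countable dimension over $\C$. A transcendental extension of $\C$ has uncountable dimension, so the residue field is $\C$. $\hfill\Box$

\begin{proposition}\label{Infinite}
There are maps $\mu^{s,j}_k$ and $\pi_n$, defined for all $r$, $r'$ and $n$, that satisfy properties 1--4 of Proposition \ref{Formula}.
\end{proposition}

\paragraph{Proof}
Fix a basis of $X$ that is homogeneous for weight and length, and a homogeneous basis of each $\Sym^n(U)$. As unknowns take the matrix entries of the $\mu^{s,j}_k$ permitted by property 1, and those of weight-preserving maps $X^{\leq n}\to\Sym^n(U)$ and $\Sym^n(U)\to X^{\leq n}$. There are countably many of these.

Express bijectivity by requiring the last two maps to be mutually inverse. Because all weight spaces are finite-dimensional, properties 2--4 then become polynomial equations in the unknowns. Finitely many of the equations involve only bounded values of $r+r'$ and $n$, and they are solved by Proposition \ref{Formula} with $N$ large. Now apply Lemma \ref{Null}. $\hfill\Box$\\

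Fix such maps. For $x\in X^r$, $y\in X^{r'}$ and $t\in\C$ define
\begin{equation}\label{def}
x(k)_t\,y=\sum_{s,j}\binom{t-s}{j}\mu^{s,j}_k(x,y).
\end{equation}
By (\ref{range}) the sum is finite, and its nonzero terms satisfy $|r-r'|\leq s\leq r+r'$ and $j\leq(r+r'-s)/2$. This proves part 3 of the theorem. Equation (\ref{product}) now reads
\begin{equation}\label{hom}
\pi_n\big(x(k)_n\,y\big)=\pi_n(x)(k)\,\pi_n(y)\qquad(n\geq0).
\end{equation}

We turn to the axioms of a VOA. The space $X$ has finite-dimensional weight spaces, no negative weights, and weight zero part $\C1$. The products (\ref{def}) have the correct weights, so $x(k)_t\,y=0$ for large $k$. It remains to check the vacuum and creation axioms, the components of the Jacobi identity, the Virasoro relations with central charge $ct$, the identities $\omega(i+1)_t=L(i)$ for $i=-1,0,1$, and the $L(-1)$-derivative property.

Evaluate any one of these on given homogeneous vectors. It takes the form $f(t)=0$, where $f$ is a polynomial with values in a single weight space $X_w$. The map $\pi_n$ sends $1$ and $\omega$ to the vacuum and conformal vector of $\Sym^n(U)$, which has central charge $cn$. By (\ref{hom}) and property 3, we have $\pi_n(f(n))=0$ for all $n\geq0$. If $n\geq w$, then $X_w\subseteq X^{\leq n}$, so $\pi_n$ is injective on $X_w$ and $f(n)=0$. Hence $f=0$.

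This proves part 1. Part 2 is (\ref{hom}) together with property 3, and Theorem \ref{TheoremA} follows.

\section{Theorem \ref{TheoremB} proof\label{Section-B}}

\subsection{Free generation}

We begin with the single-cycle states.

\begin{lemma}\label{sl2}
As $a$ runs over the chosen basis of $Q$ and $k\geq0$, the vectors $L(-1)^ka$ form a basis of $H$.
\end{lemma}

\paragraph{Proof}
We use induction on the weight $w$, noting that $H_0=0$. If $a\in Q$ has weight $h$, then $L(1)L(-1)$ multiplies $L(-1)^ka$ by $(k+1)(2h+k)$, which is positive. By the induction hypothesis $L(1)L(-1)$ is thus invertible on $H_{w-1}$. It follows that $L(-1)$ is injective there and that $H_w=Q_w\oplus L(-1)H_{w-1}$. $\hfill\Box$\\

By (\ref{range}), all products send $X^{\leq r}\times X^{\leq r'}$ into $X^{\leq r+r'}$. For $x\in X^r$ and $y\in X^{r'}$, only $j=0$ contributes to length $r+r'$. Property 2 of Proposition \ref{Formula} therefore gives
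\begin{equation}\label{leading}
\sum_k x(k)_t\,y\;z^{-k-1}\equiv(e^{zL(-1)}x)\,y\pmod{X^{<r+r'}} .
\end{equation}
Consequently an ordered monomial (\ref{monomial}) of length $r$ is congruent modulo $X^{<r}$ to
\[
\prod_{i=1}^\ell\frac{L(-1)^{k_i-1}a^i}{(k_i-1)!}.
\]
By Lemma \ref{sl2} these products form a basis of $X^r$. Induction on $r$ shows that the ordered monomials of length at most $r$ form a basis of $X^{\leq r}$. This proves part 1 of Theorem \ref{TheoremB}. Taking $t=r=N$ proves the second assertion of Corollary \ref{Cor}.

\subsection{Ideals}

The classification of ideals rests on the nonvanishing of certain three-point functions. In the next lemma we identify $\Sym^n(U)$ with $X^{\leq n}$ by means of $\pi_n$. As a strongly regular VOA it has a nondegenerate symmetric bilinear form (\cite{FHL,Li}) satisfying
\begin{equation}\label{invariant}
\langle Y(a,z)b,d\rangle=\big\langle b,\,Y\big(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1}\big)d\big\rangle .
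\end{equation}

\begin{lemma}\label{Nonzero}
Let $y\in X^r$ be a nonzero homogeneous vector, and let $\lambda$ be a nonzero linear form on $X^s$ supported in one weight. There are $x\in X^{r+s}$ and $k\in\Z$ such that $\lambda(\mu^{s,r}_k(x,y))\neq0$.
\end{lemma}

\paragraph{Proof}
We work in $\Sym^n(U)$ with $n=r+s$. By Theorem \ref{TheoremA}(3), a product of vectors of different lengths has no vacuum component. Since $L(1)$ preserves length, (\ref{invariant}) with $b=\vac$ shows that the spaces $X^p$, $p\leq n$, are mutually orthogonal. The form is thus nondegenerate on each of them, and $\lambda=\langle\,\cdot\,,v\rangle$ for a nonzero homogeneous $v\in X^s$.

For $x\in X^n$, the inequalities (\ref{range}) allow only $j=r$ in the component of $x(k)y$ of length $s$, and $\binom{n-s}{r}=1$. Hence
\[
\sum_k\lambda\big(\mu^{s,r}_k(x,y)\big)z^{-k-1}=\langle Y(x,z)y,v\rangle .
\]
By skew-symmetry and (\ref{invariant}), this Laurent polynomial equals
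\[
\big\langle x,\,Y\big(e^{-zL(1)}(-z^{-2})^{L(0)}y,-z^{-1}\big)e^{zL(1)}v\big\rangle .
\]
Put $y'=e^{-L(1)}(-1)^{L(0)}y\in X^r$ and $v'=e^{L(1)}v\in X^s$. Both are nonzero. By (\ref{leading}) and orthogonality, the value at $z=1$ is
\[
\big\langle x,\,(e^{-L(-1)}y')\,v'\big\rangle ,
\]
where only finitely many terms of the exponential contribute. The component of least weight of $(e^{-L(-1)}y')v'$ is the product of the components of least weight of $y'$ and $v'$. It is a nonzero element of $X^n$, because the polynomial algebra $X$ is a domain. Some homogeneous $x\in X^n$ therefore pairs nontrivially with it. $\hfill\Box$\\

We can now prove parts 2 and 3 together. Let $M=X$ if $t$ is not a nonnegative integer, and let $M=X^{>N}$ if $t=N$. Ideals are graded by weight. When $t=N$, an ideal not contained in $M$ maps onto the simple VOA $\Sym^N(U)$, so it contains $1$. In both cases it is thus enough to show that a nonzero ideal $\mathcal I\subseteq M$ equals $M$.

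Suppose it does not. Choose a nonzero vector $y\in\mathcal I$ of a single weight. Choose also a nonzero linear form $\lambda$ on one weight space of $M$ that vanishes on $\mathcal I$. Extend $\lambda$ by zero to the other weights and, if $t=N$, to $X^{\leq N}$. Decompose $y=\sum_p y^p$ and $\lambda=\sum_p\lambda^p$ by length, and let $y^r$ and $\lambda^s$ be the nonzero components of greatest length.

Let $x\in X^{r+s}$. By Theorem \ref{TheoremA}(3), $\lambda^{s'}(x(k)_t\,y^{r'})$ vanishes unless $r'+s'\geq r+s$. So only $r'=r$ and $s'=s$ contribute to $\lambda(x(k)_t\,y)$, and then (\ref{range}) forces $j=r$. Since $x(k)_t\,y\in\mathcal I$, we obtain
\[
0=\lambda\big(x(k)_t\,y\big)=\binom{t-s}{r}\,\lambda^s\big(\mu^{s,r}_k(x,y^r)\big).
\]
Now $t-s$ is not a nonnegative integer: either $t$ is not one, or $t=N<s$. The binomial coefficient is therefore nonzero, and we have contradicted Lemma \ref{Nonzero}.

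This completes the proof of Theorem \ref{TheoremB}. As $\omega^{N+1}$ is a nonzero element of $X^{N+1}$, the first assertion of Corollary \ref{Cor} follows from part 3.

\end{document}
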